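\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The Euler characteristic formula for a reflection arrangement]
{On the Euler characteristic formula of Dimca and Lehrer for a reflection arrangement}
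\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S22, 20F55; Secondary 32S55, 52C35.}
\keywords{reflection arrangement, regular element, coexponents, Euler characteristic, Milnor fibre.}

\begin{abstract}
Let $G$ be an irreducible unitary reflection group, and let $U^0$ be the part of its projective
hyperplane complement on which $G/Z(G)$ acts freely. We give a short proof of the formula of Dimca
and Lehrer for the Euler characteristic of $U^0/G$. It is read off from an identity between
characteristic functions, with no use of the Milnor fibre, of characters, or of recursion on the
group. The necessary facts about eigenspaces and coexponents, which earlier proofs quote, are
derived from basic invariant theory; the product over the coexponents appears as a B\'ezout number.
The sum formulae for the Milnor fibre are recovered at the end.
\end{abstract}

\maketitle

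\tableofcontents

\section{Introduction and notation}\label{sec:intro}

Let $G\neq 1$ be a finite group generated by complex reflections of $V=\C^\ell$, with degrees
$d_1,\dots,d_\ell$, and put $z=\gcd(d_1,\dots,d_\ell)$. Write $\CA$ for its arrangement of
reflecting hyperplanes, $M$ for the complement of $\CA$ in $V$, and $U=\PP(M)$. For $H\in\CA$ we fix
a linear form $\alpha_H$ with kernel $H$, and denote by $e_H\geq 2$ the number of elements of $G$
which fix $H$ pointwise. The $\xi$-eigenspace of $g\in G$ is $V(g,\xi)$, and $\mu_d$ is the group
generated by $\zeta_d=\exp(2\pi i/d)$.

\begin{definition}\label{def:main}
\begin{enumerate}
\item An integer $d\geq 1$ is \emph{regular} if $E_d:=V(g_d,\zeta_d)$ meets $M$ for some $g_d\in G$.
We then fix such an element, and write $G(d)$ for its centraliser in $G$.
\item $\CP$ is the set of regular numbers $d$ with $d=\gcd\{d_i: d\mid d_i\}$.
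\item $U^0$ is the set of $[v]\in U$ such that $v\notin V(g,\zeta_d)$ for all $g\in G$ and all
$d\in\CP\setminus\{z\}$.
\end{enumerate}
\end{definition}

The group $G(d)$ is a reflection group in $E_d$. Denote its non-zero coexponents by
$m_1^*(d)\leq m_2^*(d)\leq\cdots$, and let $\mu$ be the M\"obius function of $\CP$ (see
\eqref{eq:mu}). Our subject is the theorem of Dimca and Lehrer \cite[Theorem 2.18]{DiL} that for
irreducible $G$,
\begin{equation}\label{eq:main}
\chi(U^0/G)=|Z(G)|\sum_{d\in\CP}\mu(d)\,|G(d)|\inv\prod_{i\geq 2}\bigl(1-m_i^*(d)\bigr).
\end{equation}
These Euler characteristics, for $G$ and the groups $G(d)$, determine the equivariant Euler
characteristic of the Milnor fibre of $\CA$. An equivalent formula, in terms of degrees and
codegrees, occurs in earlier work of Denham and Lemire \cite[\S 4]{DeL}.

Both existing proofs begin by expanding the equivariant Euler characteristic of the Milnor fibre in
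induced characters. In \cite{DeL} the coefficients are computed by a Lefschetz fixed point formula,
and then identified by means of a stratification. In \cite{DiL} the expansion is converted into a
recursion by Mackey's formula, and the recursion is solved using the relation $G(d)(e)=G(e)$ of
Lehrer and Springer. In addition, both proofs quote three theorems: that of Springer on regular
elements \cite{Sp}, that of Lehrer \cite{Le} and Denef--Loeser \cite{DLo} on the hyperplanes of
$G(d)$, and that of Orlik and Solomon on the cohomology of $M$ \cite{OS}.

In \S\ref{sec:proof} we dispense with the expansion and the recursion. We apply the defining relation
of $\mu$ to the order of the stabiliser of a point of $U$, and take Euler characteristics. Given the
three theorems just mentioned, this takes a few lines. We do not assume those theorems, however:
what is needed from them is proved in Propositions \ref{prop:eigen} and \ref{prop:coexp}.
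Irreducibility is used only to identify $z$ with $|Z(G)|$. Section \ref{sec:milnor}, which is not
part of the proof of \eqref{eq:main}, recovers the sum formulae of \cite{DiL} for the Milnor fibre.

We assume only the following two facts about reflection groups; see \cite[Chs.~3, 4, 9, 10]{LT} or
\cite[Ch.~6]{OT}.
\begin{enumerate}
\item[(A)] (Shephard--Todd, Chevalley.) A finite group $G\subset\GL(V)$ is generated by reflections
if and only if $\C[V]^G$ is generated by algebraically independent homogeneous polynomials
$f_1,\dots,f_\ell$. In that case the $G$-equivariant polynomial maps $V\to V$ form a free
$\C[V]^G$-module, with a homogeneous basis $\theta_1,\dots,\theta_\ell$. By definition
$d_i=\deg f_i$, and the \emph{coexponents} are the degrees of the $\theta_i$.
\item[(B)] (Steinberg, Gutkin.) After rescaling $f_1$ and $\theta_1$,
$$
\det\Bigl(\frac{\partial f_i}{\partial x_j}\Bigr)=\prod_{H\in\CA}\alpha_H^{e_H-1},
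\qquad
\det(\theta_1,\dots,\theta_\ell)=\prod_{H\in\CA}\alpha_H .
$$
\end{enumerate}
Thus $\pi=(f_1,\dots,f_\ell):V\to\C^\ell$ is the quotient map. It is finite and surjective, and its
fibres are the $G$-orbits. We also use that the Euler characteristic of complex varieties is additive
over finite partitions into locally closed subvarieties, and is multiplied by the degree in a finite
unramified covering.

\section{Stabilisers and the Euler characteristic}\label{sec:proof}

\subsection{Stabilisers and eigenspaces}
Write $G_v$ for the stabiliser of $v\in V$, and $D\pi_v$ for the differential of $\pi$ at $v$.
Differentiating $\pi\circ h=\pi$ gives
\begin{equation}\label{eq:diff}
D\pi_v\circ h=D\pi_v\qquad(h\in G_v).
\end{equation}
For $v\neq 0$ define the following integer, which depends only on $[v]$:
$$
s(v)=\gcd\{d_i: f_i(v)\neq 0\}.
$$

\begin{lem}\label{lem:stab}
\begin{enumerate}
\item We have $v\in M\iff D\pi_v$ is injective $\iff G_v=1$.
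\item For $v\neq 0$ and $\xi\in\C^\times$, we have $\xi v\in Gv\iff\xi^{s(v)}=1$.
\item We have $z\in s(M)\subseteq\CP$, and $U^0=\{u\in U: s(u)=z\}$.
\item The group of scalars in $G$ is $\mu_z$, and $G/\mu_z$ acts freely on $U^0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $v\in M$, then $D\pi_v$ is injective by (B). If $D\pi_v$ is injective, then $G_v=1$ by
\eqref{eq:diff}. If $G_v=1$, then no reflection fixes $v$, so $v\in M$.

(2) Both sides say that $\xi^{d_i}f_i(v)=f_i(v)$ for all $i$.

(3) For $v\in M$ the number $s(v)$ is regular by (2). Being the $\gcd$ of some of the degrees, it lies
in $\CP$. For generic $v$ it equals $z$. By (2), $v$ lies in some $V(g,\zeta_d)$ exactly when
$d\mid s(v)$. Since $z$ divides every element of $\CP$, the description of $U^0$ follows.

(4) By (2), $V$ is the union of the finitely many subspaces $V(g,\zeta_z)$. Hence one of them is $V$,
and $\mu_z\subseteq G$. By (1) and (2) the stabiliser of $u\in U$ has order $s(u)$. For $u\in U^0$ it
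is therefore $\mu_z$, and it contains every scalar in $G$.
\end{proof}

The next statement combines results of Springer \cite[Theorem 4.2]{Sp}, Lehrer
\cite[Corollary 5.8]{Le} and Denef--Loeser \cite[Theorem 2.5]{DLo}. The approach through the quotient
map is also a known one (cf.\ \cite{Sp,DLo} and \cite[\S 1]{Be}), and no novelty is claimed for it.

\begin{prop}\label{prop:eigen}
Let $d$ be regular, and put $M_d=\{v\in M: d\mid s(v)\}$.
\begin{enumerate}
\item $M_d$ is the disjoint union of the sets $x(M\cap E_d)$, for $x\in G/G(d)$.
\item $G(d)$ acts faithfully on $E_d$ as a reflection group. Its basic invariants are the
restrictions of those $f_i$ with $d\mid d_i$.
\item The hyperplane complement of $G(d)$ is $M\cap E_d$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $E=E_d$, and let $L\subseteq\C^\ell$ be the subspace where $y_i=0$ whenever $d\nmid d_i$. Then
$\pi(E)\subseteq L$. Moreover $\pi(M_d)=L\cap\pi(M)$ is a non-empty Zariski open subset of $L$, and so
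is connected.

(1) By Lemma \ref{lem:stab}(1),(2), $M_d$ is the disjoint union of the pieces $M\cap V(h,\zeta_d)$,
$h\in G$. The group $G$ permutes these by conjugating $h$. Their images in $\pi(M_d)$ are closed,
since $\pi$ is finite. Conjugate elements $h$ give the same image, and non-conjugate ones give
disjoint images. By connectedness, the non-empty pieces are those for which $h$ is conjugate to $g_d$.

(2) The action is faithful because $E$ meets $M$. By (1), the finite morphism $E/G(d)\to L$ induced
by $\pi$ is bijective over $L\cap\pi(M)$, hence birational. As $L$ is normal, it is an isomorphism.
Now apply (A).

(3) No reflection of $G(d)$ fixes a point of $M\cap E$, by Lemma \ref{lem:stab}(1). Conversely, let
$v\in E$ lie on no reflecting hyperplane of $G(d)$. By (2), and Lemma \ref{lem:stab}(1) for $G(d)$,
the map $D\pi_v$ is injective on $E$. Put $p=|G_v|\inv\sum_{h\in G_v}h$. Since $g_dv=\zeta_dv$, the
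element $g_d$ normalises $G_v$. It therefore commutes with $p$, so $pE\subseteq E$. But
$D\pi_v\circ p=D\pi_v$ by \eqref{eq:diff}, whence $p$ is the identity on $E$. Thus $G_v$ fixes $E$
pointwise. As $E$ meets $M$, we get $G_v=1$, that is, $v\in M$.
\end{proof}

\subsection{Coexponents and B\'ezout's theorem}
The following formula is due to Orlik and Solomon \cite{OS}; it is also a consequence of Terao's
factorisation theorem \cite{Te}. We obtain it by showing that over a finite field, the rational points
of the hyperplane complement form a complete intersection.

\begin{prop}\label{prop:coexp}
Let $m_1^*\leq m_2^*\leq\cdots$ be the non-zero coexponents of $G$. Then $m_1^*=1$ and
$\chi(U)=\prod_{i\geq 2}(1-m_i^*)$.
\end{prop}

\begin{proof}
Put $n_i=\deg\theta_i$, and consider the characteristic polynomial
$$
c(t)=\sum_{\CB\subseteq\CA}(-1)^{|\CB|}\,t^{\dim\bigcap_{H\in\CB}H}.
$$
We have $c(1)=0$ because $\CA\neq\emptyset$. Since $\chi(\PP(X))=\dim X$ for a vector space $X$,
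inclusion--exclusion gives $\chi(U)=c'(1)$. So it suffices to show that
$c(t)=\prod_{i=1}^\ell(t-n_i)$.

By equivariance $\theta_i(H)\subseteq H$, so $\alpha_H\circ\theta_i=\alpha_Hb_{H,i}$ for polynomials
$b_{H,i}$. Take the subring of $\C$ generated by the coefficients of all $\alpha_H$, $\theta_i$,
$b_{H,i}$, and by the inverses of the non-zero minors of the coefficient matrix of the $\alpha_H$. It is
finitely generated, so its quotient by a maximal ideal is a finite field $k$. Reduction to $k$
preserves the identities above, the second identity in (B), and the dimensions of all intersections of
hyperplanes. We now work over $\bar k$. Let $q$ be a power of $|k|$ which exceeds every $n_i$. By
inclusion--exclusion again, the set $M(\F_q)$ of points of $\F_q^\ell$ on none of the hyperplanes has
$c(q)$ elements.

The map $\Phi(x)=(x_1^q-x_1,\dots,x_\ell^q-x_\ell)$ satisfies $\alpha_H\circ\Phi=\alpha_H^q-\alpha_H$,
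so it too sends each $H$ into itself. Hence if one column of $\det(\theta_1,\dots,\theta_\ell)$ is
replaced by $\Phi$, the result vanishes on every $H$, and is divisible by $\prod_H\alpha_H$. By (B) and
Cramer's rule there are polynomials $a_i$, of degree at most $q-n_i$, such that
\begin{equation}\label{eq:frob}
\Phi=a_1\theta_1+\dots+a_\ell\theta_\ell .
\end{equation}
Applying $\alpha_H$, and then dividing by $\alpha_H$, we find
\begin{equation}\label{eq:unit}
\alpha_H^{q-1}-1=a_1b_{H,1}+\dots+a_\ell b_{H,\ell}.
\end{equation}
By \eqref{eq:frob} and \eqref{eq:unit}, every common zero of the $a_i$ lies in $M(\F_q)$. Conversely,
at a point of $M(\F_q)$ we have $\Phi=0$ and the $\theta_i$ are linearly independent, so all the $a_i$
vanish.

These zeros are simple, since the ideal $(a_1,\dots,a_\ell)$ contains every $x_j^q-x_j$. There are none
at infinity. Indeed, if $a_i^+$ is the component of $a_i$ of degree $q-n_i$, then
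$(x_1^q,\dots,x_\ell^q)=\sum_ia_i^+\theta_i$, so the $\ell$ forms $a_i^+$ vanish together only at $0$;
in particular none of them is zero. B\'ezout's theorem now gives $c(q)=\prod_i(q-n_i)$. This holds for
infinitely many $q$, as required.
\end{proof}

\begin{rk}
Counting points to find $c(t)$ is the method of Crapo--Rota \cite{CR} and Athanasiadis \cite{At}. The
tangency of the vector field $(x_1^q,\dots,x_\ell^q)$ to all rational hyperplanes is well known, and
Yoshinaga \cite{Yo} uses it to bound the exponents of free arrangements. We do not know of an earlier
source for the use of \eqref{eq:frob} with B\'ezout's theorem.
\end{rk}

\subsection{The formula}
By Lemma \ref{lem:stab}(3), $z$ is the least element of $\CP$ under divisibility. The M\"obius function
is defined by
\begin{equation}\label{eq:mu}
\sum_{d\in\CP,\ d\mid e}\mu(d)=
\begin{cases}1&\text{if }e=z,\\ 0&\text{if }e\in\CP\setminus\{z\}.\end{cases}
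\end{equation}
In \cite{DiL}, where $\CP$ carries the opposite order, $\mu(d)$ is written $\mu(d,z)$. Regularity is
part of the definition of $\CP$ in \cite[\S 2.1]{DiL}, although the statement of the theorem there does
not repeat it.

\begin{thm}\label{thm:main}
For every finite complex reflection group $G\neq 1$,
$$
\chi(U^0/G)=z\sum_{d\in\CP}\mu(d)\,|G(d)|\inv\prod_{i\geq 2}\bigl(1-m_i^*(d)\bigr).
$$
If $G$ is irreducible then $z=|Z(G)|$, so that \eqref{eq:main} holds.
\end{thm}

\begin{proof}
Let $U_d=\{u\in U: d\mid s(u)\}$. Putting $e=s(u)$ in \eqref{eq:mu}, we obtain from Lemma
\ref{lem:stab}(3) the identity of characteristic functions
$$
\mathbf 1_{U^0}=\sum_{d\in\CP}\mu(d)\,\mathbf 1_{U_d}.
$$
By Proposition \ref{prop:eigen}, $U_d$ consists of $|G|/|G(d)|$ disjoint copies of the projective
hyperplane complement $U(d)$ of $G(d)$. By Lemma \ref{lem:stab}(4), $U^0\to U^0/G$ is an unramified
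covering of degree $|G|/z$. Therefore
$$
\frac{|G|}{z}\,\chi(U^0/G)=\chi(U^0)=\sum_{d\in\CP}\mu(d)\,\frac{|G|}{|G(d)|}\,\chi(U(d)).
$$
Each $G(d)$ is non-trivial, since $G(1)=G$ and $g_d\neq 1$ for $d>1$. So Proposition \ref{prop:coexp}
evaluates $\chi(U(d))$, and the formula follows. The last assertion follows from Lemma
\ref{lem:stab}(4) and Schur's lemma.
\end{proof}

\begin{ex}
For $\Sym_4$ acting on $\C^3$ we have $\CP=\{1,2,3,4\}$, and $\mu$ takes the values $1,-1,-1,0$. The
group $G(2)$ has type $B_2$, and $G(3)=\mu_3$. Thus
$\chi(U^0/G)=\frac{2}{24}+\frac{2}{8}-\frac13=0$.

The group $G_{29}$ has degrees $4,8,12,20$ and coexponents $1,9,13,17$. Here $\CP=\{4,20\}$, and
$\chi(U^0/G)=4\bigl(-\frac{8\cdot 12\cdot 16}{7680}-\frac1{20}\bigr)=-1$. Both values agree with
\cite{DeL}.
\end{ex}

\section{Application to the Milnor fibre}\label{sec:milnor}

Let $m$ be the degree of the $G$-invariant polynomial $Q=\prod_H\alpha_H^{e_H}$. The group
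$\Gamma=G\times\mu_m$ acts on the Milnor fibre $F=Q\inv(1)$ by $(g,\xi)v=\xi\inv gv$, and $F/\mu_m=U$.
Every $d\in\CP$ divides $m$, because $Q(v)=Q(g_dv)=\zeta_d^mQ(v)$ for $v\in M\cap E_d$. Put
$$
Y_d=\{v\in F\cap E_d: s(v)=d\},\qquad \Gamma(d)=G(d)\times\mu_m,
$$
and let $R(d)$ be the central subgroup of $\Gamma(d)$ generated by $(g_d,\zeta_d)$.

\begin{prop}\label{prop:milnor}
{\rm (cf.\ \cite[Scholium 2.11]{DiL})} The variety $F$ is the disjoint union of the locally closed
subsets $\gamma Y_d$, for $d\in\CP$ and $\gamma\in\Gamma/\Gamma(d)$. The group $\Gamma(d)/R(d)$ acts
freely on $Y_d$, with quotient $U(d)^0/G(d)$.
\end{prop}

\begin{proof}
For the first assertion, partition $F$ by the value of $s$ and apply Proposition \ref{prop:eigen}(1).
If $v\in Y_d$, then by Lemma \ref{lem:stab}(1),(2) the equation $gv=\xi v$ holds exactly when
$(g,\xi)\in R(d)$. Finally, by Proposition \ref{prop:eigen}(2), the function $s$ for $G(d)$ is the
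restriction of that for $G$, and the degrees of $G(d)$ have $\gcd$ equal to $d$. Hence
$Y_d/\mu_m=U(d)^0$, by Proposition \ref{prop:eigen}(3) and Lemma \ref{lem:stab}(3).
\end{proof}

Consequently
$$
\beta^\Gamma(F)=\sum_{d\in\CP}\Ind_{\Gamma(d)}^\Gamma\beta^{\Gamma(d)}(Y_d)
$$
for every additive equivariant invariant $\beta$ which commutes with induction. Examples are the
compactly supported weight and Hodge--Deligne polynomials, and the compactly supported Euler
characteristic $\chi_c$.

\begin{cor}
{\rm (cf.\ \cite{DeL} and \cite[Corollary 2.12]{DiL})} In the representation ring of $\Gamma$,
$$
\sum_j(-1)^jH^j(F,\C)=\sum_{d\in\CP}\chi\bigl(U(d)^0/G(d)\bigr)\Ind_{R(d)}^\Gamma(1).
$$
The coefficients are given by Theorem \ref{thm:main}, applied to the groups $G(d)$.
\end{cor}

\begin{proof}
Take a semialgebraic triangulation of $U(d)^0/G(d)$ into finitely many open simplices, and lift it to
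$Y_d$. The simplices above a given one form a copy of $\Gamma(d)/R(d)$. Therefore
$\chi_c^{\Gamma(d)}(Y_d)=\chi(U(d)^0/G(d))\Ind_{R(d)}^{\Gamma(d)}(1)$, and the formula holds for
cohomology with compact supports. Since $F$ is a complex manifold and permutation representations are
self-dual, Poincar\'e duality gives it for ordinary cohomology.
\end{proof}

\end{document}
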